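\documentclass[aps,prd,preprint,onecolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Proper Time Flow Equation for Gravity\\ to All Orders in the Derivative Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the fixed point problem of the proper time renormalization group equation for four-dimensional gravity with local curvature invariants of every order and tensor structure included. The normalization factor in the cutoff is promoted to a local operator. We prove that it can be chosen, independently of the scale and of the cutoff profile, so that higher derivative vertices produce no power divergences, while their logarithmic mixing is unchanged. The infinite system of $\beta$-functions is then triangular. For every profile with finite moments, including the family used by Bonanno and Reuter, it has exactly one fixed point with positive Newton constant, and exactly two directions are relevant. We obtain all critical exponents in closed form and show that a unique trajectory joins this fixed point to the Gaussian one. The results hold in the single-metric approximation, for the derivative expansion regarded as a formal series.
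\end{abstract}

\maketitle

\section{Introduction}

The renormalization group (RG) flow of Quantum Einstein Gravity has by now been computed in a great variety of approximations. The aim is to decide whether the theory is asymptotically safe \cite{wein,mr}, which requires a non-Gaussian fixed point with finitely many relevant directions. Bonanno and Reuter \cite{br} found such a fixed point with the proper time RG equation in the Einstein-Hilbert truncation, and they expected it to persist when further invariants are added.

Much evidence has been collected since. On spherical backgrounds the effective average action has been expanded to very high powers of the Ricci scalar \cite{flnr} and of the Riemann tensor \cite{kl}, but a sphere does not distinguish invariants of equal dimension. On general backgrounds there are results at four derivatives \cite{knorr} and for the Goroff-Sagnotti term \cite{gkls}. The highest order we know of with a complete basis is six derivatives \cite{bfkk}. For the proper time equation, gauge dependence \cite{boz} and form factors of second order in the curvature \cite{glav} have been studied. Closest to our work are the papers of Falls and Ferrero \cite{ff} and of Falls, Ferrero and Oglialoro \cite{ffo}. They combine this equation with field redefinitions and reach four derivatives on general backgrounds and all orders on the sphere.

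Less is known analytically about infinitely many couplings. In the $f(R)$ approximation the number of relevant directions is finite if a fixed point is assumed to exist \cite{bene}. With many matter fields all invariants can be treated at leading order in $1/N$, where graviton loops are absent \cite{perc}. The obstacle in pure gravity is that the hierarchy of $\beta$-functions does not close. Through power divergent graviton loops, invariants of high dimension contribute to the running of those of low dimension.

In this paper we remove that obstacle for the proper time equation. Its cutoff contains a factor ${\cal Z}$ which is to be matched to the kinetic term. In \cite{br} it is a constant matrix, but for a higher derivative action it has to be specified anew. We show that a local ${\cal Z}$ exists for which all power divergences caused by the higher derivative vertices cancel. With any such ${\cal Z}$, every finite order of the derivative expansion is an exact subsystem of the full flow. This allows us to construct the fixed point, its spectrum and its ultraviolet (UV) critical surface to all orders at once.

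Several ingredients are borrowed. The parametrization with a linear volume element is due to Falls \cite{falls}. The removal of the curvature-squared terms by a field redefinition follows \cite{bf,ff}. Curvature dependent normalizations of the cutoff are customary in $f(R)$ flows \cite{ms}. It is an old observation that the measure can cancel power divergences \cite{fv}, and schemes which keep only some of them appear in \cite{kluth,ff}. What is new here is the construction of ${\cal Z}$ in Sec.~\ref{sec:Z} and the all-order solution that follows from it.

\section{The proper time flow equation}

We work on closed Riemannian four-manifolds and abbreviate $\int d^4x\sqrt g$ by $\int$. A tensor or differential operator is called local if it is a polynomial in the Riemann tensor and the covariant derivative, with indices contracted by the metric. Its dimension is the number of derivatives it contains, a curvature counting as two. Let ${\cal A}_D$ be the space of functionals obtained by integrating local scalars of dimension $D$. It is finite dimensional, and only even $D$ occur. We write $C_{\mu\rho\nu\sigma}$ for the Weyl tensor, and a hat denotes the traceless part of a symmetric tensor. The space ${\cal A}_4$ is spanned by the integrals of $R^2$, of $\hat R^2\equiv\hat R_{\mu\nu}\hat R^{\mu\nu}$ and of the Euler density $E=C^2-2\hat R^2+R^2/6$.

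Choose a basis of every ${\cal A}_D$ with $D\ge6$. Call its elements $O_a$ and their dimensions $D_a$. The running action is
\be\label{action}
16\pi^2 S_k=\int\big(V-ZR+\vartheta E\big)+\sum_a b_aO_a ,\qquad
Z=\frac{\pi}{G_k},\quad V=2Z\bar\lambda_k .
\ee
The sum contains all invariants of dimension six or more. The couplings of $R^2$ and $\hat R^2$ will be kept at zero by a field redefinition, so no invariant is neglected. We introduce
\be
u_a=b_a/Z,\qquad w_a=D_a/2-1\ \ge 2 ,
\ee
and give a monomial $u^\alpha=\prod_a u_a^{\alpha_a}$ the weight $|\alpha|=\sum_a\alpha_aw_a$. There are finitely many monomials of each weight.

The quantum metric is parametrized by $h_{\mu\nu}=\hat h_{\mu\nu}+\frac14hg_{\mu\nu}$ according to
\be\label{param}
\gamma_{\mu\nu}=(1+h/2)^{1/2}g_{\mu\rho}(e^{\hat h})^\rho{}_\nu
=g_{\mu\nu}+h_{\mu\nu}+\tfrac12\hat h_{\mu\rho}\hat h^\rho_\nu+\tfrac14h\hat h_{\mu\nu}-\tfrac1{32}h^2g_{\mu\nu}+\dots
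\ee
Then $\sqrt\gamma=(1+h/2)\sqrt g$, so $V$ does not enter the Hessian. Neither does $\vartheta$, which multiplies a topological invariant. We add to (\ref{action}) the harmonic gauge fixing term $\frac Z2\int(\nabla^\nu h_{\mu\nu}-\frac12\nabla_\mu h)^2$ and call the gauge fixed action $\widehat S_k$. The ghost operator is $\Delta_{\rm gh}=-\nabla^2\delta^\mu_\nu-R^\mu{}_\nu$. As in \cite{br}, the gauge fixing and ghost terms keep their classical form and the flow is evaluated at $h_{\mu\nu}=0$. This is the single-metric approximation.

Define the matrix $K$ by $h\cdot Kh=\frac12\hat h_{\mu\nu}\hat h^{\mu\nu}-\frac18h^2$. For the linear split, the gauge fixed Einstein-Hilbert terms have the quadratic part $\frac Z2\int h\cdot K(-\nabla^2+U_{\rm lin})h$. Here $U_{\rm lin}$ acts as $\frac23R-2\bar\lambda_k-2C$ on $\hat h_{\mu\nu}$ and as $-2\bar\lambda_k$ on the trace \cite{br,bfkk}. The first variation of the same terms is
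\be\label{eom}
\frac1{\sqrt g}\frac{\delta}{\delta g_{\mu\nu}}\int(V-ZR)=Z\Big[\hat R^{\mu\nu}+\big(\bar\lambda_k-\tfrac14R\big)g^{\mu\nu}\Big].
\ee
Contracting it with the second order terms of (\ref{param}) adds
\[
\frac Z2\int\Big[\hat R^{\mu\nu}\hat h_{\mu\rho}\hat h^\rho_\nu+\tfrac12h\hat R^{\mu\nu}\hat h_{\mu\nu}+\big(2\bar\lambda_k-\tfrac12R\big)\,h\cdot Kh\Big]
\]
to the quadratic action. The complete Hessian is therefore
\be
16\pi^2\widehat S_k^{(2)}=ZK(\Delta+H),\qquad \Delta=-\nabla^2+U,\qquad H=\sum_au_aH_a .
\ee
The operator $H_a=K^{-1}O_a^{(2)}$ is local and has dimension $2w_a+2$. The traceless part and the trace of $Uh$ are
\be\label{U}
\begin{split}
\widehat{(Uh)}_{\mu\nu}&=\tfrac16R\,\hat h_{\mu\nu}-2C_{\mu\rho\nu\sigma}\hat h^{\rho\sigma}
+2\hat R_{(\mu}{}^\rho\hat h_{\nu)\rho}-\tfrac12g_{\mu\nu}\hat R^{\rho\sigma}\hat h_{\rho\sigma}+\tfrac12\hat R_{\mu\nu}h,\\
(Uh)^\mu{}_\mu&=-\tfrac12Rh-2\hat R^{\mu\nu}\hat h_{\mu\nu}.
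\end{split}
\ee

The cutoff acts on $\Omega={\cal Z}^{-1}\widehat S^{(2)}_k$. We allow
\be\label{Z}
{\cal Z}=\frac{Z}{16\pi^2}K(1+A)^{-1},\qquad A=\sum_{\alpha\neq0}u^\alpha A_\alpha,\qquad \Omega=(1+A)(\Delta+H),
\ee
where $A_\alpha$ is a local operator of dimension $2|\alpha|$, symmetric with respect to $K$. Thus $A$ contains no explicit $k$. For the Einstein-Hilbert action it vanishes, and we recover the prescription of \cite{br}. With $t=\ln k$ the flow equation is
\be\label{flow}
\partial_tS_k+\int d^4x\,\Psi_{\mu\nu}\frac{\delta S_k}{\delta g_{\mu\nu}}=\int_0^\infty\! d\tau\,\rho(\tau)\,\Theta(\tau/k^2),\qquad
\Theta(s)=\Tr e^{-s\Omega}-2\Tr e^{-s\Delta_{\rm gh}} .
\ee
The term containing $\Psi_{\mu\nu}$ describes a $k$-dependent redefinition of the metric \cite{ff}. The profile $\rho$ is any probability distribution on $(0,\infty)$ whose moments
\be
Q_n=\int_0^\infty d\tau\,\rho(\tau)\,\tau^{-n}
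\ee
are finite for all integers $n\le2$. The cutoffs of \cite{br} correspond to
\be\label{family}
\rho(\tau)=\frac{\tau^me^{-\tau}}{\Gamma(m+1)},\qquad Q_n=\frac{\Gamma(m+1-n)}{\Gamma(m+1)},\qquad m>1 ,
\ee
and the sharp proper time cutoff to $\rho=\delta(\tau-1)$. By the derivative expansion of (\ref{flow}) we mean that $\Theta$ is expanded in the $u_a$ and for small $s$, and then integrated term by term.

\section{The cutoff operator ${\cal Z}$}\label{sec:Z}

We need two standard facts about the heat kernel of a Laplace type operator \cite{gilkey}. First, with $P=R/6-U$ and the bundle curvature ${\cal F}_{\mu\nu}$,
\be\label{hk}
\langle x|e^{-s\Delta}|x\rangle\sim\frac1{16\pi^2s^2}\Big[1+sP+s^2\Big(\frac{P^2}2+\frac{{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}}{12}+\frac{R_{\mu\nu\rho\sigma}^2-R_{\mu\nu}^2}{180}+\frac{\nabla^2P}{6}+\frac{\nabla^2R}{180}\Big)+\dots\Big].
\ee
Second, if $B$ is a local differential operator of order $j$, then $\Tr Be^{-s\Delta}$ is $O(s^{-2-j/2})$ and has an expansion in integer powers of $s$ whose coefficients are integrals of local scalars.

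By Duhamel's formula, the coefficient of $u^\alpha$ in $\Tr e^{-s\Omega}$ is a finite sum of terms
\[
(-1)^N\int_{0<s_1<\dots<s_N<s}ds_1\cdots ds_N\,\Tr\big[e^{-s_1\Delta}B_1e^{-(s_2-s_1)\Delta}B_2\cdots B_Ne^{-(s-s_N)\Delta}\big]
\]
with local operators $B_i$. We move the exponentials to the right by expanding in commutators with $\Delta$. Each commutator brings one power of $s$. It raises the differential order by at most one, because the leading symbol of $\Delta$ is scalar. It therefore suppresses the trace by at least $s^{1/2}$, and only finitely many terms contribute to a given power of $s$. Dimensional analysis now gives
\be\label{exp}
16\pi^2\,\Theta(s)\sim\sum_Ds^{D/2-2}a_D+\sum_{\alpha\neq0}\sum_Du^\alpha s^{-n}\,T_{\alpha,D},\qquad n=2+|\alpha|-\frac D2 ,
\ee
with $a_D,T_{\alpha,D}\in{\cal A}_D$. The $a_D$ are the Einstein-Hilbert coefficients, ghosts included. In the one-loop determinant, terms with $n\ge1$ are power divergences and terms with $n=0$ are logarithmic divergences.

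An example shows why ${\cal Z}$ must be reconsidered. For the invariant $\int R(-\nabla^2)R$ in flat space, the linearized curvature is $q\cdot h$ with $q^{\mu\nu}=p^2g^{\mu\nu}-p^\mu p^\nu$, and $q\cdot K^{-1}q=-3p^4$. If $A=0$, one eigenvalue of $\Omega$ is therefore $p^2-6up^6$. Its contribution to the volume term at order $u^j$ is proportional to $Q_{2j+2}$. For the profiles (\ref{family}) this is infinite once $2j+1\ge m$. With a constant ${\cal Z}$, the expansion in the higher couplings does not exist for any of these cutoffs.

We call ${\cal Z}$ \emph{adapted} if
\be\label{adapted}
T_{\alpha,D}=0\qquad\text{whenever }\alpha\neq0\text{ and }n\ge1 .
\ee
The condition refers neither to $k$ nor to $\rho$. In the rest of this section we prove the following statement.

\medskip
\noindent\emph{An adapted operator of the form (\ref{Z}) exists. The logarithmic terms, those with $n=0$, are the same for every choice of $A$.}
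\medskip

The proof uses a property of the potential (\ref{U}): \emph{every element of ${\cal A}_D$ with $D\ge2$ equals $\int\tr(XU)$ for some local, $K$-symmetric, traceless matrix $X$ of dimension $D-2$.} To see this, integrate by parts in each monomial until one Riemann tensor is free of derivatives, and decompose that tensor into irreducible parts. The invariant becomes
\be\label{dec}
\int\big(\phi R+Y^{\mu\nu}\hat R_{\mu\nu}+W^{\mu\rho\nu\sigma}C_{\mu\rho\nu\sigma}\big).
\ee
Here $\phi$, $Y$ and $W$ are local of dimension $D-2$, the tensor $Y$ is symmetric and traceless, and $W$ has the algebraic properties of a Weyl tensor. Define three matrices by
\be
\begin{split}
(X_\phi h)_{\mu\nu}&=\phi\,\big(\tfrac14g_{\mu\nu}h-\tfrac19\hat h_{\mu\nu}\big),\\
(X_Yh)_{\mu\nu}&=\tfrac12Y_{\mu\nu}h-\tfrac12g_{\mu\nu}Y^{\rho\sigma}\hat h_{\rho\sigma},\\
(X_Wh)_{\mu\nu}&=W_{\mu\rho\nu\sigma}\hat h^{\rho\sigma}.
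\end{split}
\ee
They are $K$-symmetric and traceless. There is no invariant bilinear pairing between different irreducible parts of a curvature tensor, so each of them selects one part of $U$. Using (\ref{U}) and $W_{\mu\rho\nu\sigma}C^{\mu\sigma\nu\rho}=\frac12W\cdot C$ we find
\be\label{pair}
\tr(X_\phi U)=-\tfrac23\phi R,\qquad \tr(X_YU)=-2\,Y\cdot\hat R,\qquad \tr(X_WU)=-\tfrac32W\cdot C .
\ee
Hence $X=-\frac32X_\phi-\frac12X_Y-\frac23X_W$ reproduces (\ref{dec}).

We now construct $A$, starting from $A=0$ and treating the monomials in order of nondecreasing weight. Replacing $A$ by $A+u^\alpha B$ changes $\Omega$ by $u^\alpha B(\Delta+H)$. In $\Theta$ this affects only $u^\alpha$ and its multiples, so the monomials already treated are left alone. The coefficient of $u^\alpha$ changes by
\be\label{shift}
-s\Tr\big[B\Delta e^{-s\Delta}\big]=s\,\partial_s\Tr\big[Be^{-s\Delta}\big].
\ee
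Since $D\ge0$, this coefficient contains only the singular powers $s^{-n}$ with $1\le n\le2+|\alpha|$. We remove them one at a time, beginning with the largest $n$.

(i) Let $n\ge2$. Write the term to be removed as $T_{\alpha,D}=\int\phi$, where $\phi$ is local of dimension $D=4+2|\alpha|-2n$. Take
\be\label{B}
B=\frac{1}{20\,n!}\big(\phi\,\Delta^{n-2}+\Delta^{n-2}\phi\big).
\ee
This operator is local and $K$-symmetric, and its dimension is $D+2n-4=2|\alpha|$. The field $h_{\mu\nu}$ has ten components, so (\ref{hk}) gives
\[
16\pi^2\Tr\big[\phi\Delta^{n-2}e^{-s\Delta}\big]=16\pi^2(-\partial_s)^{n-2}\Tr\big[\phi\, e^{-s\Delta}\big]=10\,(n-1)!\,s^{-n}\!\int\phi+O(s^{1-n}).
\]
By (\ref{shift}), the coefficient of $u^\alpha$ in $16\pi^2\Theta$ changes by $-s^{-n}\int\phi+O(s^{1-n})$. The term cancels, and only less singular powers are modified.

(ii) Let $n=1$, so that $D=2|\alpha|+2$. Write $T_{\alpha,D}=\int\tr(XU)$ with $X$ as above, and take $B=-X$. Its dimension is again $2|\alpha|$. Because $\tr X=0$, Eq.~(\ref{hk}) gives
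\[
16\pi^2\Tr\big[Be^{-s\Delta}\big]=s^{-1}\!\int\tr(XU)+O(s^0).
\]
The change (\ref{shift}) is $-s^{-1}T_{\alpha,D}$ plus nonsingular terms, and the last singular power cancels.

Each $A_\alpha$ is obtained in finitely many steps, which proves existence. In the example above, the first term produced in this way is $\frac35u\Delta^2$.

For the statement about logarithms, set $\Omega_x=(1+xA)(\Delta+H)$ with $0\le x\le1$. Then $\partial_x\Omega_x=B_x\Omega_x$ with $B_x=A(1+xA)^{-1}$, and
\be
\partial_x\Tr e^{-s\Omega_x}=s\,\partial_s\Tr\big[B_xe^{-s\Omega_x}\big].
\ee
The argument that led to (\ref{exp}) shows that the trace on the right expands in pure powers of $s$, at each order in the $u_a$. The operator $s\partial_s$ annihilates its $s^0$ term. Hence the $s^0$ term of $\Theta$ does not depend on $A$, and an adapted ${\cal Z}$ retains the complete one-loop logarithmic mixing of the higher derivative operators.

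\section{The $\beta$-functions}

From now on ${\cal Z}$ is any adapted operator. By (\ref{adapted}), a monomial $u^\alpha$ contributes to ${\cal A}_D$ only if $|\alpha|\le D/2-2$. Therefore
\be\label{rhs}
16\pi^2\!\int_0^\infty\! d\tau\,\rho\,\Theta(\tau/k^2)=\sum_Dk^{4-D}\Big[Q_{2-D/2}\,a_D+\!\!\sum_{2\le|\alpha|\le D/2-2}\!\!Q_{2+|\alpha|-D/2}\;k^{2|\alpha|}u^\alpha\,T_{\alpha,D}\Big].
\ee
The inner sum is finite, and it is empty for $D\le6$. Every coupling in it has $w_a\le D/2-2$, that is, $D_a\le D-2$. Only moments with $n\le2$ appear, so every coefficient is finite.

The first three $a_D$ follow from (\ref{hk}). For the graviton, (\ref{U}) gives
\be
\tr1=10,\quad \tr P=\tfrac23R,\quad \tr P^2=3C^2+2\hat R^2+\tfrac49R^2,\quad \tr{\cal F}^2=-6R_{\mu\nu\rho\sigma}^2 .
\ee
In $\tr P^2$, the traceless block contributes $3C^2+4\hat R^2$, the off-diagonal blocks $-2\hat R^2$, and the trace block $\frac49R^2$. For the ghost,
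\be
\tr1=4,\quad \tr P=\tfrac53R,\quad \tr P^2=\hat R^2+\tfrac{25}{36}R^2,\quad \tr{\cal F}^2=-R_{\mu\nu\rho\sigma}^2 .
\ee
We subtract twice the ghost contribution and use $R^2_{\mu\nu\rho\sigma}=C^2+2\hat R^2+R^2/6$ and $R_{\mu\nu}^2=\hat R^2+R^2/4$. The result is
\be\label{a024}
a_0=2\int1,\qquad a_2=-\frac83\int R,\qquad a_4=\int\Big(\frac{53}{45}E+\frac{17}{10}\hat R^2-\frac{29}{40}R^2\Big).
\ee
On Einstein spaces these agree with the on-shell coefficients of Christensen and Duff \cite{cd}.

The last two terms of $a_4$ are absorbed by the field redefinition
\be
\Psi_{\mu\nu}=\frac{\psi_{\mu\nu}}{Z},\qquad \psi_{\mu\nu}=\frac{29}{40}Rg_{\mu\nu}+\frac{17}{10}\hat R_{\mu\nu}.
\ee
Indeed, by (\ref{eom}) it acts on the Einstein-Hilbert terms as
\be\label{psiEH}
\int d^4x\,\Psi_{\mu\nu}\frac{\delta}{\delta g_{\mu\nu}}\int(V-ZR)=\int\Big(\frac{29}{20}\frac VZR+\frac{17}{10}\hat R^2-\frac{29}{40}R^2\Big).
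\ee
On the Euler term it acts trivially. On the remaining invariants it acts through the linear map $L=\int d^4x\,\psi_{\mu\nu}\,\delta/\delta g_{\mu\nu}$, which sends ${\cal A}_D$ to ${\cal A}_{D+2}$.

We introduce the dimensionless couplings $v=V/k^4$, $z=Z/k^2$ and $c_a=k^{D_a-4}b_a$, so that $k^{2w_a}u_a=c_a/z$. Those of equal dimension are collected in $c_D=\sum_{D_a=D}c_aO_a\in{\cal A}_D$, and we put $c_4=0$. Inserting (\ref{rhs}), (\ref{a024}) and (\ref{psiEH}) into (\ref{flow}) and comparing each ${\cal A}_D$, we find $\partial_t\vartheta=53/45$ and
\begin{subequations}\label{sys}
\begin{align}
\partial_tv&=-4v+2Q_2,\label{sv}\\
\partial_tz&=-2z+\frac83Q_1+\frac{29}{20}\frac vz,\label{sz}\\
\partial_tc_D&=(D-4)\,c_D+J_D,\qquad D=6,8,\dots,\label{sc}
\end{align}
\end{subequations}
where
\be\label{J}
J_D=Q_{2-D/2}\,a_D-\frac1z\,Lc_{D-2}+\sum_{2\le|\alpha|\le D/2-2}Q_{2+|\alpha|-D/2}\,(c/z)^\alpha\,T_{\alpha,D}.
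\ee
No term has been dropped in (\ref{sys}). The source $J_D$ is a polynomial in $1/z$ and in $c_6,\dots,c_{D-2}$, so the equations up to any given $D$ form a closed subsystem. The Euler coupling runs logarithmically and enters no $\beta$-function. As usual \cite{ff}, we leave it out of the fixed point condition.

In terms of $g=k^2G_k=\pi/z$ and $\lambda=\bar\lambda_k/k^2=v/2z$, the first two equations read
\be\label{gl}
\partial_tg=(2+\eta_N)g,\qquad \partial_t\lambda=-(2-\eta_N)\lambda+\frac{Q_2}{\pi}g,\qquad
\eta_N=-\frac g\pi\Big(\frac83Q_1+\frac{29}{10}\lambda\Big).
\ee

\section{Universal quantities}

Let
\be
\kappa=\frac{Q_2}{Q_1^2},\qquad r=\sqrt{1+\frac{261}{320}\,\kappa}\ .
\ee
For the family (\ref{family}) one has $\kappa=m/(m-1)$, and for the sharp cutoff $\kappa=1$. Our main result consists of the four statements below. They hold for every profile $\rho$ and every adapted ${\cal Z}$.

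\medskip
\noindent\emph{(a) The infinite system (\ref{sys}) has exactly one fixed point with $0<g<\infty$. It lies at}
\be\label{fp}
g_*=\frac{3\pi}{2Q_1(1+r)},\qquad \lambda_*=\frac{3Q_2}{8Q_1(1+r)},\qquad g_*\lambda_*=\frac{9\pi\kappa}{16(1+r)^2}.
\ee
Equation (\ref{sv}) requires $v_*=Q_2/2$. Then (\ref{sz}) becomes
\be\label{quad}
2z_*^2-\frac83Q_1z_*-\frac{29}{40}Q_2=0 ,
\ee
whose only positive root is $z_*=\frac23Q_1(1+r)$. The other couplings are determined one after another by $c_{D*}=-J_{D*}/(D-4)$, since $J_D$ involves only couplings that are already known.

\medskip
\noindent\emph{(b) The complete set of critical exponents is}
\be\label{theta}
\theta_1=4,\qquad \theta_2=\frac{4r}{1+r},\qquad \theta=4-D\quad(D=6,8,\dots),
\ee
\emph{where $4-D$ has multiplicity $\dim{\cal A}_D$. Exactly two directions are relevant.}

With the couplings ordered as $v,z,c_6,c_8,\dots$, the stability matrix is lower triangular. Its diagonal entries are $-4$, then $-2-29v_*/(20z_*^2)$, and then $D-4$ on each ${\cal A}_D$. By (\ref{quad}) the second entry equals $-4+8Q_1/(3z_*)=-4r/(1+r)$. The exponents are the negatives of these numbers, and $2<\theta_2<4$.

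\medskip
\noindent\emph{(c) For any initial values $g>0$ and $\lambda\ge0$ there is exactly one choice of the higher couplings for which each of them stays bounded as $k\to\infty$. The resulting trajectory tends to the fixed point.}

The solution of (\ref{sv}) is $v=v_*+{\rm const}\cdot e^{-4t}$, which remains nonnegative and bounded as $t$ increases. The right-hand side of (\ref{sz}) is then positive for $z<\frac43Q_1$ and negative for large $z$. Hence $z$ stays in a compact subinterval of $(0,\infty)$. Writing (\ref{sz}) as
\be
\partial_t(z-z_*)=-\Big(2+\frac{29}{20}\frac{v_*}{zz_*}\Big)(z-z_*)+\frac{29}{20}\,\frac{v-v_*}{z}
\ee
shows that $z\to z_*$. Suppose that $c_6,\dots,c_{D-2}$ have been fixed and converge to their fixed point values. Then $J_D(t)\to J_{D*}$, and
\be\label{surface}
c_D(t)=-\int_0^\infty d\sigma\,e^{-(D-4)\sigma}J_D(t+\sigma)
\ee
solves (\ref{sc}) and converges to $c_{D*}$. Any other solution differs from it by a nonzero multiple of $e^{(D-4)t}$ and is unbounded. Induction on $D$ proves (c). Equation (\ref{surface}) describes the UV critical surface as a graph over the quadrant $g>0$, $\lambda\ge0$.

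\medskip
\noindent\emph{(d) Up to the choice of the unit of mass, exactly one trajectory with $g>0$ tends to the fixed point as $k\to\infty$ and has $g,\lambda\to0$ as $k\to0$. On it $G_k$ tends to a finite positive value $G_0$, while $\bar\lambda_k$ and all the ratios $c_a/z$ tend to zero. Every $c_a$ is a fixed function of $G_0k^2$.}

If $\lambda\to0$, then $\eta_N<0$ for small $k$ by (\ref{gl}), so $Z$ is bounded as $k\to0$. Thus $V=2Zk^2\lambda\to0$. Since $V=v_*k^4+{\rm const}$, this forces $v\equiv v_*$. Equation (\ref{sz}) is then autonomous, and $g\to0$ selects its single orbit in $z>z_*$. This orbit exists for all $t$, and on it $z$ grows exponentially as $t\to-\infty$. Therefore $\partial_t\ln Z=O(1/z)$ is integrable at $t=-\infty$, and $Z$ has a finite positive limit. It follows that $\bar\lambda_k=v_*k^4/2Z\to0$. The higher couplings must be given by (\ref{surface}). Since $1/z$ is bounded on the whole orbit, induction shows that each $c_D$ is bounded for all real $t$. Hence $c_a/z\to0$, which proves (d).

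\medskip
The six-derivative couplings can be written down at once. They have $J_6=Q_{-1}a_6$, so $c_6=-\frac12Q_{-1}a_6$ everywhere on the critical surface. On Ricci-flat spaces the known third heat kernel coefficient is $a_6=\frac1{7560}\int C_{\mu\nu}{}^{\rho\sigma}C_{\rho\sigma}{}^{\alpha\beta}C_{\alpha\beta}{}^{\mu\nu}$, twice that of a scalar field \cite{bast}. For the family (\ref{family}), the Goroff-Sagnotti coupling therefore takes the value $c_{{\rm GS}*}=-(m+1)/15120$.

\begin{table}
\caption{The closed expressions (\ref{fp}) and (\ref{theta}) for the cutoffs (\ref{family}). The entries are the same at every order $D\ge4$ of the derivative expansion. The other exponents do not depend on $m$.\label{t1}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m$ & $g_*$ & $\lambda_*$ & $g_*\lambda_*$ & $\theta_2$\\
\hline
2 & 3.594 & 0.143 & 0.514 & 2.475\\
3 & 5.675 & 0.0753 & 0.427 & 2.394\\
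5 & 9.732 & 0.0387 & 0.377 & 2.348\\
10 & 19.79 & 0.0175 & 0.346 & 2.320\\
$\infty$ & -- & -- & 0.321 & 2.296\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{t1} lists some values. The quantities $g_*\lambda_*$ and $\theta_2$ depend on the profile only through $\kappa=m/(m-1)$, so they level off at large $m$, as their counterparts do in \cite{br}. Unlike those of \cite{br}, the exponents are real, because (\ref{param}) removes $\bar\lambda_k$ from the Hessian. For the sharp cutoff, with $v=v_*$ and $g=4\pi\tilde G$, Eq.~(\ref{gl}) becomes
\be
\partial_t\tilde G=2\tilde G-\frac{32}3\tilde G^2-\frac{58}5\tilde G^3 .
\ee
This is the on-shell four-derivative $\beta$-function of Falls and Ferrero, Eq.~(4.18) of \cite{ff}, and the value $2.296$ is theirs. They treat $v$ as inessential and hold it fixed, which leaves one relevant direction. Statements (a) and (b) show that with an adapted ${\cal Z}$ this fixed point extends uniquely to all orders, with no correction to its exponent and no further relevant direction.

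Finally, the existence of the fixed point does not hinge on step (ii) of Sec.~\ref{sec:Z}. Suppose that only the terms with $n\ge2$ are cancelled. The surviving terms with $n=1$ have $D=2|\alpha|+2\ge6$, so (\ref{sv}) and (\ref{sz}) are unchanged. In (\ref{sc}) they add a polynomial in $1/z$ and the lower couplings, together with a term $(Q_1/z)M_Dc_D$, where $M_D$ is a matrix independent of $\rho$. The recursion in (a) has a unique solution if all the matrices $D-4+(Q_1/z_*)M_D$ are invertible. This excludes at most countably many values of $Q_1/z_*=3/[2(1+r)]$, which is a strictly monotonic function of $m$. For all but countably many $m$, the fixed point therefore still exists to all orders and is unique, with the same $g_*$, $\lambda_*$, $\theta_1$ and $\theta_2$. The other exponents then depend on the $M_D$, and we have not determined their signs.

\section{Conclusions}

We have shown that the power divergences generated by higher derivative vertices can be absorbed into the normalization ${\cal Z}$ of the proper time cutoff, without changing the logarithmic mixing. With this normalization the flow of all local curvature invariants is triangular. It has a unique non-Gaussian fixed point with positive Newton constant, two relevant directions, and a unique trajectory to the Gaussian fixed point. In this class of schemes the expectation of \cite{br}, that the fixed point outlasts the Einstein-Hilbert truncation, holds at every order of the derivative expansion.

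The result is not a proof of asymptotic safety. The proper time equation is an RG improved one-loop equation rather than an exact one \cite{lp}, and we have used it in the single-metric approximation. Each coefficient of the fixed point action is finite and uniquely determined, but we make no claim about the convergence of their sum. Moreover, ${\cal Z}$ is part of the scheme. The values (\ref{fp}) and (\ref{theta}) are common to all adapted ${\cal Z}$, but the canonical irrelevant exponents rest on condition (\ref{adapted}) and need not hold for other normalizations. Whether a similar construction exists for the exact flow of the effective average action, where the scale derivative also acts on ${\cal Z}$, remains open.

\end{document}
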